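\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Pick}{\textsc{Pick}}

\title{Shortest Paths with Lipschitz Constant $O(\epsilon^{-1}\log n+\log^2 n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm for a weighted graph problem is Lipschitz continuous if its output changes at most in proportion to a change in the weights.
For the undirected shortest path problem, Kumabe and Yoshida (FOCS 2023) gave a $(1+\epsilon)$-approximation algorithm with Lipschitz constant $O(\epsilon^{-1}\log^3 n)$ and proved a lower bound of $\Omega(\epsilon^{-1})$.

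We improve the upper bound to $O(\epsilon^{-1}\log n+\log^2 n)$.
This saves one logarithmic factor for every $\epsilon$, and two when $\epsilon\le 1/\log n$.
The bound holds under shared randomness, the approximation guarantee holds in every execution, and the output is a simple path rather than a walk.
The algorithm refines a route scale by scale and spends its error budget only where the route has a real alternative.
\end{abstract}

\section{Introduction}

A route planner works with travel times that are noisy and keep changing.
If it always reports an exact shortest path, then an arbitrarily small update can replace the entire route.
Kumabe and Yoshida~\cite{KY23} introduced the Lipschitz continuity of graph algorithms to measure this effect, and showed that randomization and a small loss in length suffice to control it.
Their upper and lower bounds for shortest paths differ by a factor of $\log^3 n$.
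This paper narrows that gap.

\subsection{Lipschitz Continuity}

The input is a connected undirected graph $G=(V,E)$ on $n$ vertices, two vertices $s,t$, and a weight vector $w\in\mathbb{R}_{\ge0}^E$.
We write $\OPT$ for the length of a shortest $s$-$t$ path.
Two outputs $F,F'\subseteq E$, computed for weights $w,w'$, are compared by
\[
 d_{\mathrm w}((F,w),(F',w'))=\Bigl\|\sum_{e\in F}w(e)\mathbf 1_e-\sum_{e\in F'}w'(e)\mathbf 1_e\Bigr\|_1 .
\]

\begin{definition}[\cite{KY23}]
Let $\mathcal A_\pi$ be the algorithm $\mathcal A$ with its randomness fixed to $\pi$.
The \emph{Lipschitz constant under shared randomness} of $\mathcal A$ on $G$ is
\[
 \sup_{w\ne w'}\frac{\E_\pi\, d_{\mathrm w}\bigl((\mathcal A_\pi(G,w),w),(\mathcal A_\pi(G,w'),w')\bigr)}{\|w-w'\|_1}.
\]
\end{definition}

The ordinary Lipschitz constant allows any coupling of the two outputs in the numerator, so it is no larger.

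\subsection{A Lipschitz Continuous Algorithm for Shortest Path}

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, there is a randomized polynomial-time algorithm that always outputs a simple $s$-$t$ path of length at most $(1+\epsilon)\OPT$ and whose Lipschitz constant under shared randomness is
\[
 O\bigl(\epsilon^{-1}\log n+\log^2 n\bigr).
\]
\end{theorem}

\begin{table}[t]
\centering
\caption{Lipschitz constants of $(1+\epsilon)$-approximation algorithms for the shortest path problem. Here $f$ is a computable function.}\label{tab:results}
\begin{tabular}{lll}
\toprule
Graphs & Lipschitz constant & Reference\\
\midrule
General (the output is a walk) & $O(\epsilon^{-1}\log^3 n)$ & \cite{KY23}\\
Treewidth $k$ & $O\bigl((f(k)+\log\epsilon^{-1}+\log\log n)\,\epsilon^{-1}\log^2 n\bigr)$ & \cite{GKY25}\\
General & $O(\epsilon^{-1}\log n+\log^2 n)$ & Theorem~\ref{thm:main}\\
\midrule
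General & $\Omega(\epsilon^{-1})$ & \cite{KY23}\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} compares this with earlier bounds.
By the reduction in~\cite{KY23}, the same improvement holds for the recourse of online shortest paths.

Theorem~\ref{thm:main} does not match the lower bound.
The remaining factor is $O(\log n+\epsilon\log^2 n)$, and we leave open whether $O(\epsilon^{-1})$ is achievable.
Our constants, including the exponent of the running time, are very large.
As in~\cite{KY23}, we allow exact operations on real numbers and sampling from real intervals.

\subsection{Related Work}

\paragraph{Lipschitz continuity and sensitivity.}
The closest work is~\cite{KY23}, from which we take the recursive sampling of nearly optimal pivots and the use of random thresholds.
Gima, Kumabe, and Yoshida~\cite{GKY25} improved its bound on graphs of bounded treewidth, as a case of a general meta-theorem.
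Lipschitz continuity has also been studied for covering problems~\cite{KY25} and, in a pointwise form, for cuts and matchings~\cite{LVYZ24}.
When edges are deleted instead of reweighted, shortest paths have linear sensitivity~\cite{VY21}.

\paragraph{Techniques from elsewhere.}
Selecting the first admissible element of a random order is min-hashing~\cite{Bro97}.
Its combination with a random radius, and the telescoping of logarithmic volume ratios over scales, come from metric partitioning~\cite{CKR04,FRT04}.
Dropping old pivots after a subdivision resembles corner cutting~\cite{Cha74}.
Straightening an arc scale by scale appears in the construction of quasi-arcs in doubling spaces~\cite{Mac08}.
It is also known that a geodesic to a closest point of a curve meets the curve at a wide angle; see, e.g.,~\cite[Lemma~4.2]{HVZ23}.
We prove the versions of these facts that we need.

\subsection{Technical Overview}

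The algorithm of~\cite{KY23} picks a pivot near the middle of an almost shortest path and recurses on both halves.
Allowing relative error $\lambda$ in this choice contributes about $\lambda^{-1}\log n$ to the Lipschitz constant.
There are $\log n$ levels, and their errors add up, which forces $\lambda\approx\epsilon/\log n$.
This accounts for the three logarithms.

\paragraph{Paying only for real alternatives.}
We start with $\lambda=\epsilon$, and we discard each pivot once finer pivots have been placed around it.
We then test whether some short piece of the route can be avoided by a nearly optimal detour.
If none can, shortest paths stay attached to the route, and the error of the discarded pivot disappears.
If one can, we pay for the error by slightly lowering $\lambda$ on that piece.
This makes later decisions there more sensitive.
However, we also take the detour with constant probability, and then the edges in that piece stop mattering.
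For each fixed edge, the second effect outweighs the first.

\paragraph{Growth of the candidate sets.}
The factor $\log n$ in a single choice is really the logarithmic growth of the candidate set as the allowed error increases.
Where there is no detour, large growth implies that some nearby piece, a few levels later, has far fewer relevant vertices.
We lower $\lambda$ on that piece with probability proportional to the logarithmic drop, and use the savings to raise $\lambda$ around it.
The drops telescope around any fixed edge, so such an edge rarely loses budget.
On the other hand, its budget grows by a constant factor whenever the growth it sees adds up to about $\log n$.
The contributions form a geometric series with sum $O(\epsilon^{-1}\log n)$.
The additive $\log^2 n$ arises because $\lambda$ cannot grow beyond a constant.

\paragraph{Keeping the route away from itself.}
With this much slack, the route could return to the same edge many times.
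We prevent this by cutting corners at approximately closest pairs of points.
As a result, each edge influences only a constant number of decisions per level.

\subsection{Preliminaries}

Let $H$ be a connected graph with vertex set $X$, positive edge lengths $\ell$, and shortest path metric $d$.
We call its vertices \emph{points} and its shortest paths \emph{geodesics}.
A \emph{chain} is a sequence $W=(q_0,\dots,q_k)$ of points, called its \emph{pivots}.
Consecutive pairs are its \emph{links}, and contiguous subsequences, including single pivots, are its \emph{windows}.
Its length, excess, and ellipse with slack $\sigma$ are
\begin{gather*}
 \len(W)=\sum_{j<k}d(q_j,q_{j+1}),\qquad \exc(W)=\len(W)-d(q_0,q_k),\\
 \Ell(W,\sigma)=\{y\in X: d(q_0,y)+d(y,q_k)\le \len(W)+\sigma\}.
\end{gather*}
We often use the following consequence of the triangle inequality.
If $W'$ is a subsequence of a chain that has the same ends as $W$ and length at most $\len(W)+\sigma'$, then
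\begin{equation}\label{eq:nest}
 \exc(W')\le\exc(W)+\sigma',\qquad \Ell(W',\sigma)\subseteq\Ell(W,\sigma+\sigma').
\end{equation}

Let $C(\alpha)$ be an increasing family of subsets of a finite set.
The procedure $\Pick(C)$ draws a uniform $\theta\in[1,2]$ and a uniform order of the ground set, and returns the first element of $C(\theta)$.
The \emph{growth} of $C$ is $\log(|C(3)|/|C(1/2)|)$, with natural logarithms.

\begin{lemma}\label{lem:pick}
Suppose $C(1/2)\neq\emptyset$, $\eta\le1/2$, and $C(\alpha-\eta)\subseteq C'(\alpha)\subseteq C(\alpha+\eta)$ for $\alpha\in[1,2]$.
With the same randomness, $\Pick(C)\ne\Pick(C')$ has probability at most $2\eta$ times the growth of $C$.
\end{lemma}
\begin{proof}
The results agree if the first element of $C(\theta+\eta)$ lies in $C(\theta-\eta)$.
This fails with probability
$1-|C(\theta-\eta)|/|C(\theta+\eta)|\le\log|C(\theta+\eta)|-\log|C(\theta-\eta)|$.
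Integrate over $\theta\in[1,2]$.
\end{proof}

\section{Stable Chains}\label{sec:chains}

In this section, we construct a stable chain with short links in a finely subdivided graph.
Section~\ref{sec:final} turns it into a path.
We fix the constants
\[
 M=1000,\quad P=1000^{402},\quad L=8P,\quad \Delta=30ML,\quad B=100\Delta,
\]
and an integer $K$ that is sufficiently large in terms of them.
We also set $\tau=K^{-16}$, $\nu=K^{-18}$, $\beta=K^{-28}$, and $\Lambda=\log|X|$.

\begin{theorem}\label{thm:chain}
Let $\epsilon\in(0,1]$, $D>0$, $h\ge1$, and $r_i=D/K^i$.
Suppose that $D\le d(s,t)\le4D$ and that all edges of $H$ have length at most $r_{h+1}/100$.
There is a randomized polynomial-time algorithm that outputs a chain $Q_h$ from $s$ to $t$ with the following properties.
\begin{enumerate}
\item[(a)] All links have length in $[r_h,Lr_h]$. Replacing them by geodesics gives a walk with no closed subwalk longer than $r_h$.
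\item[(b)] $\len(Q_h)\le(1+2\epsilon)d(s,t)$.
\item[(c)] Suppose one edge is lengthened by a sufficiently small $\delta$ and the assumptions still hold. With the same randomness, the new output arises from the old one by replacing a window. The expected total length of the removed and inserted windows is
$O(\epsilon^{-1}\Lambda+\Lambda^2)\,\delta+C_0\delta^2/D$, where $C_0$ does not depend on $\ell$ or $D$.
\end{enumerate}
\end{theorem}

The assumptions imply $|X|\ge K^h$, so $h=O(\Lambda)$.
We describe the algorithm in Section~\ref{sec:alg}, and prove (a), (b), and (c) in Sections~\ref{sec:inv}, \ref{sec:approx}, and~\ref{sec:lip}, respectively.

\subsection{Algorithm Description}\label{sec:alg}

The algorithm computes chains $Q_0,\dots,Q_h$, where $Q_i$ is the chain of \emph{level} $i$.
Each pivot is \emph{soft} or \emph{hard}, and some hard pivots are \emph{sharp}.
The ends $s,t$ are hard and not sharp.
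The windows between consecutive hard pivots are the \emph{segments}.

Each segment has a \emph{rate} $\lambda\in(0,1]$, a \emph{cap} $\kappa\in(0,1]$, and an \emph{age} in $\{0,1,2\}$, which its links share.
The rate is the error budget per unit length.
The cap limits the slack near corners.
The age lets a recently created segment work with less slack for two levels.
The \emph{unit} and \emph{allowance} of a segment of level $i$ are
\[
 z=\min\{\lambda,\kappa\}\,r_i/K^{30},\qquad S=K^{2\cdot\mathrm{age}/3}z .
\]
Initially $Q_0=(s,t)$, with rate $\epsilon$, cap $1$, and age $0$.

For a link $e$, let $N_k(e)$ be the window formed by $e$ and the $k$ links on each side of it, truncated only at $s$ and $t$.
Let $\bar z(W)$ be the largest unit in a window $W$, and define
\[
 \vol(e)=\int_1^2\log\bigl|\Ell\bigl(N_B(e),\,\theta K^2\bar z(N_B(e))\bigr)\bigr|\,d\theta\ \in[0,\Lambda].
\]

Step $i$ turns the \emph{old} chain $Q_i$ into the \emph{new} chain $Q_{i+1}$ in six stages.
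When discussing it, we write $r,r',r''$ for $r_i,r_{i+1},r_{i+2}$.
The symbols $z$, $S$, and $z'=z/K$ refer to the old segment under consideration.
New pivots are soft unless declared hard.

\paragraph{1. Refine.}
For each old link $(a,b)$, start with $u=a$ and repeat the following.
Draw a uniform $\theta\in[1,2]$, and stop if $d(u,b)\le(5+\theta)r'$.
Otherwise insert $v=\Pick(C)$ after $u$ and set $u=v$, where
\begin{equation}\label{eq:cand}
 C(\alpha)=\{v\in X:\ |d(u,v)-3r'|\le\alpha r',\ \exc(u,v,b)\le\alpha z/K^3\}.
\end{equation}
The resulting links are called \emph{pieces}.
The set $C(1/2)$ contains a point of a geodesic from $u$ to $b$.
Pieces have length in $[r',7r']$.
An old link of length in $[r,Lr]$ yields between $K/7$ and $2LK$ pieces, and its refinement has excess at most $z'$.

\paragraph{2. Test.}
A piece $e$ is \emph{tested} if its old segment has at least $B$ pieces on each side of it.
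Let $U(e)$ be the window formed by $e$ and its two neighbors.
Let $W(e)$ consist of the old link containing $e$ and the $M$ old links on each side, truncated at the ends of the old segment.
For $\alpha\in[0,5]$, an \emph{$\alpha$-detour} for $e$ is a chain $Z$ with the same ends as $W(e)$ such that
\begin{itemize}
\itemsep=0pt
\item its links have length in $[(2-\alpha/5)r',(6+\alpha/5)r']$;
\item $\len(Z)\le\len(W(e))+(1+\alpha)S$; and
\item $\Ell(U,\sigma)\cap\Ell(U(e),\sigma)=\emptyset$ for every three-link window $U$ of $Z$, where $\sigma=(120-20\alpha)z'$.
\end{itemize}
For each tested piece $e$, draw a uniform $\theta\in[1,2]$, and call $e$ \emph{exposed} if it has a $\theta$-detour.
In that case, all pivots of the refinement of $W(e)$ become hard.

\paragraph{3. Replace.}
Activate each exposed piece with probability $K^{-15}$.
Suppose $e$ is active and $W(e)$ shares no link with $W(e')$ for any other active piece $e'$.
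Then replace the refinement of $W(e)$ by $\Pick(C)$, where $C(\alpha)$ is the set of $(2+\alpha)$-detours for $e$.
All pivots of this detour are hard.

\paragraph{4. Cut.}
Delete each old pivot that is still soft, together with the $199$ pivots on each side of it.
The link that replaces these $400$ pieces is a \emph{bridge}.

All pivots within $B+1$ current links of a hard pivot of $Q_i$ become hard.
Then perform the following \emph{hard cut} at each hard pivot $q\ne s,t$ of $Q_i$.
Let $\rho=1000^k$ for a uniform $k\in\{1,\dots,400\}$.
Let $a$ and $u^*$ be the pivots $P$ and $\rho$ links before $q$, and let $x^*$ and $b$ be the pivots $\rho$ and $P$ links after $q$.
Let $\kappa$ be the smaller cap of the two old links at $q$.
\begin{itemize}
\itemsep=0pt
\item If $q$ is not sharp, put $\kappa'=\min\{1,2\kappa\}$ and $(u,x)=(u^*,x^*)$.
\item If $q$ is sharp, put $\kappa'=\kappa/100$, $\mu=K^3/\kappa'$, and
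\[
 \Phi(u,x)=d(u,x)+\mu\bigl(\exc(a,u,u^*)+\exc(x^*,x,b)\bigr).
\]
Choose $(u,x)$ by $\Pick$ from $C(\alpha)=\{(u,x)\in X^2:\Phi(u,x)\le\min\Phi+\alpha r''/2\}$, with $(u^*,x^*)$ moved to the front of the order.
\end{itemize}
Replace the window from $a$ to $b$ by $(a,u,x,b)$, and make $u$ and $x$ sharp.
We call $(u,x)$ the \emph{connector} and the other two links the \emph{arms}.
A hard cut never increases the length; in the sharp case this follows from $\Phi(u,x)\le\Phi(u^*,x^*)=d(u^*,x^*)$.

Each new link now gets an old link as its \emph{parent} and inherits its rate.
The parent of a piece is the link that it refines, and the links of a detour for $e$ have the same parent as $e$.
The parent of a bridge is the first of the two old links involved.
The three links of a hard cut at $q$ share as parent an old link at $q$ of minimum rate.
These three get cap $\kappa'$.
Every other new link gets cap $\min\{1,2\kappa\}$, where $\kappa$ is the cap of its parent.

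\paragraph{5. Tax.}
All remaining exposed pieces and detour links are \emph{taxed}.
In addition, each new link $e'$ with parent $e$ flips a coin and is taxed with probability $(\vol(e)-\vol(e'))/\Lambda$.
This lies in $[0,1]$ by Lemma~\ref{lem:source}.
Then the rate of each taxed link is multiplied once by $1-\tau$, and its ends become hard.

\paragraph{6. Boost.}
There are two kinds of \emph{donors}.
Each taxed link is a donor, with its rate before the tax.
Each end of each old segment is a donor, with the rate of that segment; it is located at the connector of the corresponding cut, or at the first or last link of the chain.
A link of rate $\lambda$ is \emph{boosted} if it lies within $K^9$ links of a donor of rate at least $\lambda/2$.
Simultaneously, each boosted link gets the rate $\min\{1,(1+\beta)\lambda\}$.
Every pivot between links of different rates then becomes hard.

\medskip
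A new segment with one link has age $0$.
Any other new segment comes from a single old segment, and its age is one larger, up to a maximum of $2$.
Its links are bridges and tested, unexposed pieces.
Its rate and cap are at least those of the old segment, so its unit is at least $z'$.
The unit of any new link is at most $2/K$ times that of its parent.
The parent map preserves the order of links, and a link has at most $4MLK$ children.

\paragraph{Shared randomness.}
We call each random decision above an \emph{operation}.
Its \emph{description} lists its type, its level, and the bounded number of pivots and labels on which it acts.
There are polynomially many possible descriptions, and they do not depend on $\ell$.
Each has its own independent randomness.
No description occurs twice in an execution: the pivots of each $Q_i$ are distinct by invariant (I4) below, and $d(u,b)$ strictly decreases during a refinement.

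\subsection{Geometry of the Chains}\label{sec:inv}

A \emph{mark} of $Q_i$ is a pair $(y,W)$, where $W$ is a window of between $1$ and $2M+1$ links inside a segment, say with cap $\kappa$, and $y\in\Ell(W,\kappa r_i/K^3)$.
Its \emph{load} is $K^3\sigma/\kappa$, where $\sigma\ge0$ is minimal with $y\in\Ell(W,\sigma)$.
Thus loads are at most $r_i$.
Its \emph{time} is the length of $Q_i$ from $s$ to the first pivot $a$ of $W$, plus $d(a,y)$.

\begin{lemma}\label{lem:inv}
Every $Q_i$ satisfies the following.
\begin{enumerate}
\itemsep=0pt
\item[(I1)] Its links have length in $[r_i,Lr_i]$.
\item[(I2)] A window of at most $K/100$ links inside a segment with unit $z$ has excess at most $500z$.
\item[(I3)] A window of at most $K/100$ links that contains no connector has excess at most $r_{i+2}/10$.
\item[(I4)] Any two marks $y,y'$ with times $T,T'$ and loads $\phi,\phi'$ satisfy
\[
 d(y,y')\ge\min\bigl\{r_i,\ \tfrac13|T-T'|-\phi-\phi'-r_{i+1}\bigr\}.
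\]
\end{enumerate}
\end{lemma}

This gives Theorem~\ref{thm:chain}(a), because a point on a geodesic between consecutive pivots is a mark of load $0$.

The lemma is immediate for $Q_0$.
In the rest of this subsection, we assume it up to level $i$ and analyze step $i$.
Here the constants in $O(\cdot)$ do not depend on $K$, and we call a quantity \emph{negligible} if it is $O(r'/K^3)$.
In particular, $S$ and $K^2z$ are negligible.

Given a chain from $a$ to $b$ of negligible excess, the \emph{position} of a point is $\pos(y)=d(a,y)$.
This function is $1$-Lipschitz.
Along any chain from $a$ to $b$ of negligible excess, differences of positions equal lengths along the chain, up to negligible errors.

\subsubsection{Nested Regions}

A \emph{block} is either an old window replaced in Stage~3 or an old link outside all such windows.
It lies in one segment and has at most $2M+1$ links.
For a link $e$, define
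\[
 R(e)=\Ell\bigl(N_{5M}(e),K^2\bar z(N_{5M}(e))\bigr),\qquad
 R^+(e)=\Ell\bigl(N_{B}(e),3K^2\bar z(N_{B}(e))\bigr).
\]

\begin{lemma}\label{lem:source}
Each new window $W'$ of at most $K/100$ links has a \emph{source}: an old window $W$ of at most two blocks that contains the parents of all its links and satisfies
\[
 \Ell(W',\sigma)\subseteq\Ell(W,\sigma+10S_{\max}),
\]
where $S_{\max}$ is the largest allowance in $W$.
If $e'$ has parent $e$, then $R(e')\subseteq R^+(e')\subseteq R(e)$.
Moreover, $\vol(e')\le\vol(\hat e)$ for every old link $\hat e$ within $B-5M$ links of $e$, whether each side uses the rates before or after Stages~5 and~6.
\end{lemma}
\begin{proof}
Undo the cuts that produced links of $W'$.
Each block yields at least $K/7$ links, of which the cuts remove at most $2P$.
So the resulting window meets at most two blocks.
Refining or replacing a block adds at most $5S$ to its length, and cuts add nothing.
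Now~\eqref{eq:nest} gives the first claim.
Since $\bar z(W')\le2\bar z(W)/K$, it follows that
$\Ell(W',3K^2\bar z(W'))\subseteq\Ell(W,K^{3/2}\bar z(W))$.
For $W'=N_B(e')$, the source lies in $N_{5M}(e)$.
The other claims follow, because Stages~5 and~6 change units by a factor of less than $2$.
\end{proof}

\subsubsection{Geodesics Stay Tied to Segments}

A geodesic $\gamma$ is \emph{$\sigma$-tied} to a window $U$ by a subpath $I$ if $\Ell(I,\sigma)\cap\Ell(U,\sigma)\ne\emptyset$.
A piece $e$ is \emph{tied} to $\gamma$ if $\gamma$ is $120z'$-tied to $U(e)$ by a subpath of length at most $15r'$.
Two ties let us exchange parts of a chain and a geodesic.

\begin{lemma}\label{lem:swap}
Let $\Gamma$ be a chain from $a$ to $b$, with a window $U_1$ that ends no later than a window $U_2$ begins.
Suppose that a geodesic $\gamma$ between $x$ and $x'$ is $\sigma$-tied to them by subpaths $I_1,I_2$, one of which ends no later than the other begins.
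Let $p\in I_1$ and $p'\in I_2$ be the ends of the part of $\gamma$ between them. Then:
\begin{enumerate}
\itemsep=0pt
\item[(a)] $\len(a,p,p',b)\le\len(\Gamma)+4\sigma$.
\item[(b)] If $W$ is a window between $U_1$ and $U_2$ and $y\in\Ell(W,\sigma')$, then $\exc(x,y,x')\le\exc(\Gamma)+4\sigma+\sigma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_k\in\Ell(I_k,\sigma)\cap\Ell(U_k,\sigma)$, and let $\bar p,\bar p'$ be the other ends of $I_1,I_2$. Regrouping links gives
\begin{align*}
 &\len(a,y_1,p,p',y_2,b)+\len(\bar p,y_1,y,y_2,\bar p')\\
 &\quad=\len(a,y_1,y,y_2,b)+\len(\bar p,y_1,p,p',y_2,\bar p')
 \le\len(\Gamma)+d(\bar p,\bar p')+4\sigma+\sigma'.
\end{align*}
For (a), let $y$ be the last pivot of $U_1$ and $\sigma'=0$, and bound the second term on the left from below by $d(\bar p,\bar p')$.
For (b), bound the first term from below by $d(a,b)$, and use that $\bar p,\bar p'$ lie on $\gamma$.
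\end{proof}

The next lemma carries ties from one level to the next.

\begin{lemma}\label{lem:prop}
Let $e$ be a tested, unexposed piece, and let $\Gamma$ be a chain with the same ends $a,b$ as $W(e)$ and $\len(\Gamma)\le\len(W(e))+S/2$.
Suppose that $\gamma$ is $S/8$-tied by $I_1,I_2$ to windows $U_1,U_2$ of $\Gamma$, ordered as in Lemma~\ref{lem:swap}.
Suppose also that, in position, $I_1$ lies at least $50r'$ before $e$ and $I_2$ at least $50r'$ after $e$.
Then $e$ is tied to $\gamma$ by a subpath between $p$ and $p'$, and $(a,p,p',b)$ has negligible excess.
\end{lemma}
\begin{proof}
Take a geodesic from $a$ to $p$, follow $\gamma$ to $p'$, and take a geodesic to $b$.
By Lemma~\ref{lem:swap}(a), this walk has length at most $\len(W(e))+S$, so its excess is negligible by (I2).
Divide it into parts of length between $3r'$ and $5r'$.
The division points form a chain that meets the first two conditions for a $0$-detour.
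As $e$ is not exposed, the third condition fails for some three-link window $U$.
Then $U$ lies within $23r'$ of $e$ in position, and hence between $p$ and $p'$.
The corresponding subpath of $\gamma$ is the required tie.
\end{proof}

\begin{lemma}\label{lem:ties}
Let $x$ precede $y$ among the pivots of the refinement of an old segment, and let $\gamma$ be a geodesic between them.
\begin{enumerate}
\itemsep=0pt
\item[(a)] Every tested, unexposed piece between $x$ and $y$ that is at least $100$ pieces from both is tied to $\gamma$.
\item[(b)] Every pivot $v$ of the refinement between $x$ and $y$ satisfies $\exc(x,v,y)\le1000z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Trace the segment back to the most recent segment with one link.
This gives segments $\Sigma_k,\dots,\Sigma_i$, with refinements $\tilde\Sigma_j$ and units $z_j$.
Put $z'_j=z_j/K$, so that $z'_j\le z_{j+1}\le2z'_j$.

We first locate $x$ at earlier levels.
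Let $V_i(x)=(x)$.
Given the window $V_{j+1}(x)$ of $\tilde\Sigma_{j+1}$, take the one or two links of $\Sigma_{j+1}$ whose refinement contains it.
Let $V_j(x)$ be the corresponding window of $\tilde\Sigma_j$, with any bridge undone.
It has at most $401$ pieces.
By~\eqref{eq:nest} and $3z'_{j+1}\le z'_j$, we have $x\in\Ell(V_j(x),z'_j)$.
Define $V_j(y)$ in the same way.

We prove by induction on $j$ that every tested, unexposed piece $e$ of $\tilde\Sigma_j$ that lies between $V_j(x)$ and $V_j(y)$, at least $100$ pieces from both, is tied to $\gamma$.
Choose a tie on the left of $e$ as follows.
\begin{itemize}
\item If at most $300$ links of $\Sigma_j$ separate $e$ from $V_j(x)$, take $U_1=V_j(x)$ and $I_1=(x)$. This is a $z'_j$-tie.
\item Otherwise $j>k$. Take three consecutive links of $\Sigma_j$, none a bridge, between $105$ and $115$ links before $e$. The middle one is a piece of $\tilde\Sigma_{j-1}$ covered by the induction hypothesis. So $\gamma$ is $120z_j$-tied to the refinement $U_1$ of these three links, by a subpath $I_1$ of length at most $15r_j$.
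\end{itemize}
In both cases $I_1$ lies at least $50r_{j+1}$ before $e$.
The error of the tie is at most $S/8$, since $\Sigma_j$ has positive age in the second case.
Choose a tie on the right symmetrically.
Lemma~\ref{lem:prop}, with $\Gamma$ the refinement of $W(e)$, completes the induction and proves (a).

For (b), choose ties on both sides of $v$ by the same rule with $j=i$.
The window from $U_1$ to $U_2$ has excess at most $501z$ by (I2).
Lemma~\ref{lem:swap}(b) gives $\exc(x,v,y)\le501z+480z$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:inv}}

\begin{proof}[Proof of (I2)]
Let $W$ be a window of at least two and at most $K/100$ links in a new segment.
If it has no bridge, it lies in the refinement of one old link and has excess at most $z'$.

Otherwise it has exactly one bridge $(u,x)$, over an old pivot $q$.
Let $\gamma$ be a geodesic between the ends $u_0,x_0$ of $W$.
By Lemma~\ref{lem:ties}(a), the $50$th pieces before and after $q$ are tied to $\gamma$.
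Let $y_1,y_2$ be common points of the respective ellipses.
Comparing positions gives $d(u_0,y_2)-d(u_0,y_1)\ge90r'$, so the two ties occur on $\gamma$ in this order.
Hence $\exc(u_0,y_1,y_2,x_0)\le240z'$.
By~\eqref{eq:nest}, the chain that follows $W$ from $u_0$ to $u$ and then goes to $y_1$ has excess at most $121z'$, and likewise on the other side.
Since $d(u,x)\le\len(u,y_1,y_2,x)$, we obtain $\exc(W)\le482z'$.
\end{proof}

\begin{proof}[Proof of (I1) and (I3)]
Pieces and detour links have length in $[r',7r']$.
Bridges have length in $[r',2800r']$ by the old (I2).

Consider a hard cut at a sharp pivot $q$.
We have $\Phi(u,x)\le d(u^*,x^*)\le14\rho r'$.
So the two excesses in $\Phi(u,x)$ are negligible, and $u$ and $x$ are old marks on the two blocks at $q$.
As $\kappa'=\kappa/100$, their loads sum to at most $0.14\rho r'$, up to a negligible error.
Up to such errors, their times differ by $d(u,q)+d(q,x)$, and both summands are at least $\rho r'$.
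The old (I4) now gives
\begin{equation}\label{eq:cut}
 0.5\rho r'\le d(u,x)\le14\rho r',\qquad 0.9\rho r'\le d(u,q),\,d(q,x)\le43\rho r'.
\end{equation}
If $q$ is not sharp, then the two blocks at $q$ contain no connector.
By the old (I3), the bounds~\eqref{eq:cut} hold again, and
\begin{equation}\label{eq:plain}
 \exc(a,u,x,b)\le r''/5.
\end{equation}
In both cases, $d(a,u)$ equals $d(a,q)-d(u,q)$ up to a negligible error, and so lies in $[r',Lr']$.
The other arm is symmetric. This proves (I1).

A new window of at most $K/100$ links without a connector comes from at most two blocks of one old segment.
It is a window of a chain obtained from these blocks by refinements, replacements, bridges, and the insertion of at most two points $u$ or $x$.
Each of these adds a negligible length.
So the window has negligible excess by the old (I2), which is stronger than (I3).
\end{proof}

\begin{proof}[Proof of (I4)]
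By~\eqref{eq:nest}, a new mark that is not on a connector is also an old mark, on the block or the two old links from which its window arose.
Caps at most double, so its old load is at most $2.1r'$, plus the old load of $u$ or $x$ if it is on an arm.
In particular, its old load is at most $Pr'/100$.

First consider two new marks $y,y'$ that are not on connectors.
If their old times differ by at least $\sqrt K r'$, the old (I4) gives $d(y,y')\ge r'$.
Otherwise there are two cases.
\begin{itemize}
\item They come from the same old segment. Then their windows lie in a common new window of negligible excess, by the proof of (I3). Positions in that window give $d(y,y')\ge|T-T'|-r''$.
\item They lie on opposite sides of a hard cut. Then their old times differ by at least $1.8\rho r'$, and their old loads sum to at most $(0.14\rho+5)r'$. The old (I4) gives $d(y,y')\ge r'$.
\end{itemize}

Now let $y'$ be on the connector of a cut at $q$, so that $d(y',q)\le60\rho r'$.
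If $y$ is on the same connector, then $d(y,y')\ge|T-T'|$.
If $y$ is on another connector, then $d(y,y')\ge r'$, because the old (I4) puts old pivots at least $r/4$ apart.
If $y$ is neither on a connector nor on an arm of this cut, then its old time is at least $0.9Pr'$ away from that of $q$.
So $d(y,q)\ge0.2Pr'$, and again $d(y,y')\ge r'$.

It remains to treat $y$ on an arm of this cut, say $(a,u)$.
If $q$ is not sharp, then~\eqref{eq:plain} gives $d(y,y')\ge|T-T'|-r''$.
Suppose $q$ is sharp, and let $\sigma=\phi/\mu$ and $\sigma'=\phi'/\mu$ be the slacks of the two marks.
We have $\exc(a,y,u^*)\le\exc(a,u,u^*)+\sigma$ and $\Phi(y,x)\ge\Phi(u,x)-r''$.
Hence $d(y,x)\ge d(u,x)-\phi-r''$, and
\[
 d(y,y')\ge d(y,x)-d(y',x)\ge d(u,y')-\phi-\phi'-r''.
\]
Add twice this inequality to $d(y,y')\ge d(y,u)-d(u,y')$.
Since $|T-T'|\le d(y,u)+d(u,y')$, we get $3d(y,y')\ge|T-T'|-2(\phi+\phi'+r'')$.
For the arm $(x,b)$, the same argument applies with $u$ and $x$ exchanged.
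\end{proof}

We record one consequence for later use.
The pivots of $Q_{i+1}$ are old marks of load at most $Pr'$, and their old times increase by at least $0.9r'$ per link.
By (I4), any two old marks of load at most $Pr'$ satisfy
\begin{equation}\label{eq:index}
 d(y,y')\le2\Delta r'\quad\Longrightarrow\quad|T-T'|\le7\Delta r'.
\end{equation}

\subsection{Approximation Ratio}\label{sec:approx}

From now on, constants in $O(\cdot)$ may depend on $K$.
Split a window $W$ of $Q_i$ into parts at its hard pivots, and let
\[
 \Pi(W)=\sum_{\text{parts}}\bigl((1+\lambda)\,d(a,b)+\nu\lambda r_i\bigr),
\]
where $a,b$ are the ends of a part and $\lambda$ is its rate.
We call $\nu\lambda r_i$ the \emph{reserve} of the part.

\begin{lemma}\label{lem:potential}
We have $\len(W)\le\Pi(W)\le3\len(W)$ and $\Pi(Q_{i+1})\le\Pi(Q_i)$.
If $W'$ is the window formed by the children of the links of $W$, then $\Pi(W')\le\Pi(W)+O(r_i)$.
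\end{lemma}
\begin{proof}
By repeated use of Lemma~\ref{lem:ties}(b), a part with $k$ links has excess at most $1000kz$.
(For $i=h$, apply that lemma to an additional refinement.)
Its length is at least $kr_i$, and $z\le\lambda r_i/K^{30}$.
This gives the first claim.

Next we list the changes of $\Pi$ in step $i$.
\begin{itemize}
\itemsep=0pt
\item Each old segment releases its reserve $K\nu\lambda r'$. It needs at most $2\nu\lambda r'$ as the reserve of one new segment.
\item Making a pivot of the refinement hard adds at most $2000z$ by Lemma~\ref{lem:ties}(b), plus one more reserve. The total is at most $3\nu\lambda r'$.
\item Inserting a detour adds at most $10S\le\nu\lambda r'$, plus one reserve per link. Here we use that the replaced pivots were already hard.
\item Bridges add nothing. Hard cuts add nothing either, because they replace one-link segments by fewer links, with no larger total length and no larger rate.
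\item Taxing a link of rate $\lambda$ saves at least $\tau\lambda r'=K^2\nu\lambda r'$.
\item The boosts of a donor of rate $\lambda$ add at most $2\lambda\beta(2K^9+1)Lr'\le\nu\lambda r'$. Stage~6 creates hard pivots only at the two ends of the range of a donor, between links of rate at most $2\lambda$. So a donor costs at most $13\nu\lambda r'$ in all.
\end{itemize}
Charge to each end of an old segment its cost as a donor and the $B+1$ pivots next to it.
For large $K$, the released reserve covers both ends and the one new reserve.

Charge to each taxed link its cost as a donor.
Every exposed piece is either taxed, or lies in a window replaced by a detour that retains a taxed link of the same rate.
Charge the hard pivots and the detour caused by the exposed piece to that taxed link.
They all lie within $2M$ old links of its parent.
So its total charge is at most $K\nu\lambda r'$ times a constant independent of $K$, and the tax covers it.
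Thus $\Pi(Q_{i+1})\le\Pi(Q_i)$.

For the last claim, restrict this accounting to $W$.
Every cost is charged within a bounded number of links of where it arises.
Hence all costs are covered except for $O(1)$ terms near the ends of $W$, each of size $O(r_i)$.
Moving an end of a window by $O(1)$ links also changes $\Pi$ by only $O(r_i)$.
\end{proof}

Since $\Pi(Q_0)=(1+\epsilon)d(s,t)+\nu\epsilon D\le(1+2\epsilon)d(s,t)$, Theorem~\ref{thm:chain}(b) follows.

\subsection{Lipschitz Continuity}\label{sec:lip}

Let $\ell'$ arise from $\ell$ by adding $\delta$ to one edge, and let $o$ be an endpoint of that edge.
Unless stated otherwise, we consider the execution on $\ell$.

A link $e$ of level $i$ is \emph{live} if $o\in R(e)$.
It is \emph{near} if both of its ends are within distance $\Delta r_i$ of $o$.
Every point of $R(e)$ is within $16MLr_i$ of both ends of $e$.
Together with Lemma~\ref{lem:source} and~\eqref{eq:index}, this gives the following facts.
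\begin{itemize}
\itemsep=0pt
\item All links within $5M$ links of a live link are near.
\item The parent of a live link is live, and the parent of a near link is near.
\item The near links of any level lie among $10\Delta$ consecutive links.
\end{itemize}
We first bound the caps and rates around $o$, and then the growth of the candidate sets.

\subsubsection{Caps and Rates}

Let $\Theta_0=1$.
Let $\Theta_{i+1}=100\Theta_i$ if a sharp pivot of $Q_i$ is within $r_i$ of $o$, and $\Theta_{i+1}=\max\{1,\Theta_i/2\}$ otherwise.

\begin{lemma}\label{lem:cap}
Every near link of level $i$ has cap at least $1/\Theta_i$, and $\E\Theta_i\le4$.
\end{lemma}
\begin{proof}
If a near link of level $i+1$ arises from a hard cut at $q$, then $d(q,o)\le r_i$, and both old links at $q$ are near.
The first claim follows by induction from the rules for caps.

Suppose the cut at $q$ in step $i$ creates a sharp pivot within $r'$ of $o$.
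By~\eqref{eq:cut}, $d(q,o)\in[\rho r'/2,50\rho r']$.
Old pivots are at least $r/4$ apart, so this is possible for only one $q$, and for only one of the $400$ values of $\rho$.
The event therefore has probability at most $1/400$ given the execution before step $i$, which determines $\Theta_{i+1}$.
Hence $\E\Theta_{i+2}\le1+\frac34\E\Theta_{i+1}$, and $\Theta_1=1$.
\end{proof}

To follow the rates, we define numbers $Y_i\geq 1$, starting from $Y_0=1/\epsilon$, and five indicators for step $i$.
\begin{itemize}
\itemsep=0pt
\item $\mathsf a_i=1$ if $o\in\Ell(U(e),40z')$ for some exposed piece $e$.
\item $\mathsf k_i=1$ if a detour is inserted for such a piece.
\item $\mathsf b_i=1$ if a detour is inserted for a piece whose parent is within $M+1$ links of a live link of the same segment.
\item $\mathsf c_i=1$ if a near link of level $i+1$ is taxed by its coin.
\item $\mathsf g_i=1$ if no link of level $i$ is live, or if some donor of rate at least $0.6/Y_i$ is within $K^9$ links of all children of live links.
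\end{itemize}
We then set
\[
 Y_{i+1}=(1-\tau)^{-(\mathsf a_i+\mathsf b_i+\mathsf c_i)}(1+\beta)^{-\mathsf g_i}\,Y_i+1 .
\]

\begin{lemma}\label{lem:rate}
Every live link of level $i$ has rate at least $0.9/Y_i$.
If $\mathsf k_i=1$, then no link of level $i+4$ is live.
\end{lemma}
\begin{proof}
We start with an observation.
Suppose a link $g$ of level $i+1$ and its two neighbors are one-link segments with units at most $2z'$, and $g$ has a live descendant $g'$ at level $i+4$. Then
\begin{equation}\label{eq:fresh}
 o\in\Ell(N_1(g),40z').
\end{equation}
Indeed, take the source of $N_{5M}(g')$ three times.
The last source contains $g$ and has at most two blocks, so it lies in $N_1(g)$.
All links in these windows descend from it.
Their ages are therefore $0$ at level $i+1$ and at most $1$ at level $i+2$.
By Lemma~\ref{lem:source}, the accumulated slack is at most
\[
 10\cdot2z'+10K^{2/3}\cdot\frac{4z'}{K}+10K^{4/3}\cdot\frac{8z'}{K^2}+K^2\cdot\frac{16z'}{K^3}\le40z'.
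\]

Suppose $\mathsf k_i=1$ because of a piece $e$, and a link $g$ of level $i+1$ has a live descendant at level $i+4$.
The point $o$ is an old mark on $W(e)$ of negligible load.
As $e$ is tested, its time is at least $90\Delta r'$ away from those of the ends of $W(e)$.
The link $g$ is near, so by~\eqref{eq:index}, $g$ and its neighbors are links of the inserted detour.
Now~\eqref{eq:fresh} contradicts the third condition for a $4$-detour.
This proves the second claim.

For the first claim, we show by induction that a link of level $i$ with a live descendant at level $i+3$ has $1/\lambda\le Y_i$.
This holds at level $0$.
Let $g$ be such a link of level $i+1$; then $g$ and its parent are live.
If $g$ is taxed, one of the following applies.
\begin{itemize}
\itemsep=0pt
\item It is taxed by its coin. Then $\mathsf c_i=1$.
\item It is a detour link, or an exposed piece with a replaced neighbor. Then $\mathsf b_i=1$.
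\item It is an exposed piece with $N_1(g)=U(g)$. Then $\mathsf a_i=1$ by~\eqref{eq:fresh}.
\end{itemize}
If $\mathsf g_i=1$, then $g$ is boosted or its rate already exceeds $1.2/Y_i$.
In all cases $1/\lambda\le Y_{i+1}$.
Finally, apply this to the ancestor of a live link three levels up, or at level $0$.
In three steps, a rate decreases by a factor of at most $(1-\tau)^{-3}$, and $Y$ by at most $(1+\beta)^3$.
\end{proof}

Let $\chi_i=\prod_{0\le j<i}(1-\mathsf k_j)$ and $\hat Y_i=\chi_iY_i$.

\begin{lemma}\label{lem:mart}
We have $\E\hat Y_i=O(\epsilon^{-1}+h)$ for every $i$, and
$\sum_i\E[\hat Y_i(\mathsf g_i+\mathsf k_i)]=O(\epsilon^{-1}+h)$.
\end{lemma}
\begin{proof}
The definition of $Y_{i+1}$ gives
\begin{equation}\label{eq:step}
 \hat Y_{i+1}\le \hat Y_i\bigl(1+2\tau(\mathsf a_i+\mathsf b_i+\mathsf c_i)-\beta\mathsf g_i/2-\mathsf k_i/2\bigr)+1 .
\end{equation}
We bound the three positive terms.

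Condition on the execution before Stage~3 of step $i$.
An exposed piece conflicts with at most $K^2$ others, so its detour is inserted with probability at least $K^{-15}/2$.
Hence $\E[\hat Y_i\mathsf a_i]\le2K^{15}\E[\hat Y_i\mathsf k_i]$.

At most $K^2$ pieces can cause $\mathsf b_i=1$.
If one of them is exposed, then a taxed link nearby has the rate of a live link, and $\mathsf g_i=1$ by Lemma~\ref{lem:rate}.
Hence $\E[\hat Y_i\mathsf b_i]\le K^{-13}\E[\hat Y_i\mathsf g_i]$.

Let $\psi_i$ be the sum of the coin probabilities of the near links of level $i+1$.
Then $\E[\hat Y_i\mathsf c_i]\le\E[\hat Y_i\psi_i]$.
Let $v_i$ be the maximum of $\vol$ over the near links of level $i$, or $0$ if there are none.
The parent of any near link of level $i+2$ is within $10\Delta$ links of every near link $g$ of level $i+1$.
So Lemma~\ref{lem:source} gives $\vol(g)\ge v_{i+2}$.
It also shows that $v_i$ is nonincreasing.
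Therefore $\psi_i\le10\Delta(v_i-v_{i+2})/\Lambda$, and $\sum_i\psi_i\le20\Delta$ in every execution.

Let $\omega_i=1-2\tau\sum_{j<i}\psi_j$, which lies in $[1/2,1]$.
Multiplying~\eqref{eq:step} by $\omega_{i+1}$ and inserting the three bounds gives
\[
 \E[\omega_{i+1}\hat Y_{i+1}]\le\E[\omega_i\hat Y_i]-\frac\beta8\E[\hat Y_i(\mathsf g_i+\mathsf k_i)]+1 .
\]
Summing over $i$ proves both claims.
\end{proof}

\subsubsection{Large Growth Leads to a Boost}

Let $\pi_j$ be the probability that $\mathsf g_j=1$, given the execution before the coins of step $j$.

\begin{lemma}\label{lem:growth}
Let $i\le h-7$. Every family $C$ from~\eqref{eq:cand} that is used to refine a live link of level $i$ has growth at most $\Lambda\sum_{j=i}^{i+6}\pi_j$.
\end{lemma}
\begin{proof}
Let $e_i$ be the live link, let $u,b$ be as in~\eqref{eq:cand}, and let $\gamma$ be a geodesic from $u$ to $b$.
We construct links $e_{i+1},\dots,e_{i+6}$ of successive levels.
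Each is a child of the previous one, except that $e_{i+1}$ may be a bridge whose parent is a neighbor of $e_i$ in the same segment.
Write $z_j$ for the unit of $e_j$.

Consider a donor in step $j\le i+6$ that has the rate of $e_j$ and is located at a link whose parent is within $3B$ links of $e_j$.
By Lemma~\ref{lem:rate}, its rate is at least $0.6/Y_j$.
It and all children of live links descend from $K$ consecutive links of level $i$, which have at most $K(4MLK)^7\le K^9$ descendants at level $j+1$.
So such a donor gives $\mathsf g_j=1$.

Call $e_j$ \emph{quiet} if $N_{2B}(e_j)$ contains no hard pivot of $Q_j$ and none of its pieces is exposed.
If $e_j$ is not quiet, step $j$ certainly has a donor as above.
Then $\pi_j=1$, and we are done because growth is at most $\Lambda$.
So we may assume that each $e_j$ is quiet when we construct it.
Also, $\pi_j$ is at least the coin probability of $e_{j+1}$.

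Let $J=[\pos(u)+2.9r_{i+1},\pos(u)+3.1r_{i+1}]$.
Let $e_{i+1}$ be a piece or bridge of $Q_{i+1}$ that covers at least half of $J$.
We claim that every piece of $e_{i+1}$ with positions in $J$ is tied to $\gamma$.
To see this, apply Lemma~\ref{lem:prop} in step $i+1$, where $\Gamma$ is $N_M(e_{i+1})$ with its bridge, if any, undone.
If there is a bridge, the segment has age $2$, and undoing it adds at most $502z_i\le502Kz_{i+1}\le S/2$ by (I2).
The left tie is the pivot $u$ itself.
The right tie is $b$ if $b$ is at most $400$ pieces after $u$.
Otherwise it is the $200$th piece after $u$, which is tied by Lemma~\ref{lem:ties}(a).
This proves the claim.

We thus have at least $K/100$ consecutive tied pieces of $e_{i+1}$.
Let $e_{i+2}$ be the middle one.
For $j=i+2,\dots,i+5$, apply Lemma~\ref{lem:prop} with $\Gamma=N_M(e_j)$ and the ties $100$ links before and after $e_j$.
It shows that all pieces of $e_j$ are tied to $\gamma$.
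Let $e_{j+1}$ be the middle piece.

Take any $y\in\Ell(N_B(e_{i+6}),2K^2z_{i+6})$.
The window $N_B(e_{i+6})$ lies between two ties in the refinement of $e_{i+5}$.
By Lemma~\ref{lem:swap}(b),
\[
 \exc(u,y,b)\le3K^2z_{i+6}\le192z_i/K^4\le z_i/(2K^3).
\]
Moreover, $y$ is within $50r_{i+2}$ of a point $p$ on the subpath that ties $e_{i+2}$.
By Lemma~\ref{lem:prop}, $d(u,p)$ equals $\pos(p)-\pos(u)$ up to a negligible error.
Hence $|d(u,y)-3r_{i+1}|\le r_{i+1}/2$, and so $y\in C(1/2)$.
It follows that $\vol(e_{i+6})\le\log|C(1/2)|$.

On the other hand, $C(3)\subseteq\Ell(e_i,z_i)$, so the parent of $e_{i+1}$ has $\vol$ at least $\log|C(3)|$.
For $j>i$, quietness implies that no link of $N_B(e_j)$ was taxed.
So Stages~5 and~6 did not decrease $\vol(e_j)$.
The coin probabilities of $e_{i+1},\dots,e_{i+6}$ therefore sum to at least the growth of $C$ divided by $\Lambda$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:chain}(c)}

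Call a description \emph{faulty} if its operation gives different results for $\ell$ and $\ell'$, whether or not it is executed.
(An operation with no admissible choice returns a default value.)
Each operation depends on $\ell$ only through comparisons of a uniform threshold with finitely many Lipschitz functions of $\ell/D$.
Different descriptions have independent randomness.
So the probability of two or more faulty descriptions is at most $C_1\delta^2/D^2$, with $C_1$ independent of $\ell$ and $D$.
Both outputs have length $O(D)$, so this event accounts for the quadratic term.

\begin{lemma}\label{lem:local}
If exactly one description is faulty and it belongs to step $i$, then the two outputs agree outside windows of length $O(r_i)$.
\end{lemma}
\begin{proof}
Every stage determines pivots and labels from a bounded number of surrounding links.
So the two labeled chains of level $i+1$ agree outside windows of $O(1)$ links.
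If the chains of level $j>i$ agree outside two windows, then those of level $j+1$ agree outside the windows of their children, extended by $O(1)$ links.
By Lemma~\ref{lem:potential}, the potential of these windows stays below $\sum_{j\ge i}O(r_j)=O(r_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}(c)]
If the execution on $\ell$ uses no faulty description, the outputs agree.
It therefore suffices to bound the expected sum, over the executed operations, of the probability of a fault times $r_i$.
The randomness of an operation is independent of the execution before it.

A distance changes by at most $\delta$, and only if $o$ lies on a geodesic between the two points.
For small $\delta$, a candidate admissible for $\ell$ or $\ell'$ lies in $C(3)$ for $\ell$, or is a $5$-detour for $\ell$.
In Stages~1--3, all geodesics relevant to such candidates lie in $R(e)$, where $e$ is the old link being processed.
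So these operations can be faulty only if $e$ is live.
By Lemma~\ref{lem:pick}, the fault probabilities are as follows.
\begin{itemize}
\itemsep=0pt
\item A stopping decision or a test has fault probability $O(\delta/z)$.
\item A choice from~\eqref{eq:cand} has fault probability $O(\delta/z)$ times the growth.
\item The choice of a detour has fault probability $O(\Lambda\delta/z)$. It is made only for an exposed piece. If the parent of that piece is live, then $\pi_i=1$.
\end{itemize}
For a live link, $r_i/z=O(Y_i+\Theta_i)$ by Lemmas~\ref{lem:cap} and~\ref{lem:rate}.

The choice of $(u,x)$ at a sharp pivot $q$ can be faulty only if $d(o,q)\le r_i$.
Both old links at $q$ are then near, so the fault probability is $O(\Lambda\mu\delta/r'')=O(\Lambda\Theta_i\delta/r_i)$.

The value $\vol(e)$ changes only if $o\in R^+(e)$.
The change is $O(\Lambda\delta/z)$, where $z$ is the unit of $e$, because the monotone integrand is shifted by $O(\delta/z)$.
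So apart from $O(1)$ coins in step $0$, a coin can be faulty only for a grandchild of a live link, say of level $i$.
The children and grandchildren of that link have rates $\Omega(1/Y_i)$.
Their caps derive from links within $5M$ links of it, and are $\Omega(1/\Theta_i)$.
Each such coin thus contributes $O((Y_i+\Theta_i)\delta)$, and each coin in step $0$ contributes $O(\delta/\epsilon)$.
Activations and the choices of $\rho$ do not depend on $\ell$.

Each level has $O(1)$ operations that can be faulty.
By Lemma~\ref{lem:rate}, level $i$ has a live link only if $\chi_{i-3}=1$.
With Lemma~\ref{lem:growth}, level $i\le h-7$ therefore contributes at most
\[
 O(\delta)\cdot\E\Bigl[\Lambda\Theta_i+\chi_{i-3}Y_i+\Lambda\sum_{j=i}^{i+6}\chi_{i-3}Y_i\,\mathsf g_j\Bigr].
\]
Here we replaced $\pi_j$ by $\mathsf g_j$, which is valid because $\chi_{i-3}Y_i$ is determined before step $i$.
For the last six steps, we bound the growth by $\Lambda$ and get $O(\delta\Lambda)\E[\Theta_i+\chi_{i-3}Y_i]$ instead.

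For $j\geq i$, we have $\chi_{i-3}=\chi_j+\sum_{l=i-3}^{j-1}\chi_l\mathsf k_l$, where terms with $l<0$ are omitted.
Also, consecutive values of $Y$ differ by a factor of at most $3$.
So the total is at most
\[
 O(\delta)\Bigl(\Lambda\sum_i\E\Theta_i+(h+\Lambda)\max_i\E\hat Y_i+\Lambda\sum_i\E[\hat Y_i(\mathsf g_i+\mathsf k_i)]\Bigr).
\]
By Lemmas~\ref{lem:cap} and~\ref{lem:mart} and $h=O(\Lambda)$, this is $O(\epsilon^{-1}\Lambda+\Lambda^2)\,\delta$.
\end{proof}

\section{From Chains to Shortest Paths}\label{sec:final}

In this section, we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:chain}.
By rescaling $\epsilon$, it suffices to obtain the ratio $1+O(\epsilon)$ for $\epsilon$ below a small constant.

\subsection{Algorithm Description}

If $\OPT=0$, output a simple path of length $0$.
Otherwise draw a uniform $\xi\in[0,1)$ and let
\[
 D=2^{\xi+\lfloor\log_2\OPT-\xi\rfloor}\in(\OPT/2,\OPT],\qquad
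 \hat w(e)=\min\{w(e),10D\}+\epsilon D/n .
\]
If $\epsilon\ge n^{-3}$, let $h$ be minimal with $Lr_h\le\epsilon D/(10n)$.
Otherwise let $h$ be minimal with $r_h\le D/n^3$.
Form $H$ by dividing each edge $e$ into $1100K^{h+1}$ equal parts of total length $\hat w(e)$.
The graph $H$ does not depend on $w$, and $|X|=n^{O(1)}$.
We have $\OPT\le d(s,t)\le(1+\epsilon)\OPT$, so Theorem~\ref{thm:chain} applies and gives a chain $Q_h$.

Replace each link of $Q_h$ by a path, as follows.
\begin{itemize}
\item If $\epsilon\ge n^{-3}$, use a geodesic.
\item If $\epsilon<n^{-3}$, let $\eta=\epsilon D/n^2$. Round each $\hat w(e)$ up to the grid $\eta(\mathbb Z+\xi_e)$, for independent uniform $\xi_e\in[0,1)$, and spread the rounded weight evenly over the parts of $e$. Use a shortest path for the rounded weights, with a fixed tie-breaking rule.
\end{itemize}
Output a simple $s$-$t$ path contained in the resulting walk, chosen by a fixed rule.
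It corresponds to a simple path of $G$.

\subsection{Approximation Ratio}

\begin{lemma}\label{lem:ratio}
The walk has length at most $(1+O(\epsilon))\OPT$ in $H$, and the same bound holds for the weight of the output.
\end{lemma}
\begin{proof}
For $\epsilon\ge n^{-3}$, the first claim is Theorem~\ref{thm:chain}(b).

Let $\epsilon<n^{-3}$.
Then $\exc(Q_h)\le8\epsilon D=O(r_h)$, so only $O(1)$ pivots are within $Lr_h$ of any given vertex of $G$.
Hence all but $O(n)$ links have both ends farther than $Lr_h$ from every vertex of $G$.
Such a link lies inside an edge of $G$, and it is replaced by the direct path whatever the rounding is.
The path of any other link exceeds the length of that link by at most $(n+1)\eta$.
These errors sum to $O(\epsilon D)$.

The walk is shorter than $10D$, so the output uses no edge with $w(e)>10D$.
On all other edges, $w\le\hat w$.
\end{proof}

\subsection{Lipschitz Continuity}

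\begin{lemma}\label{lem:lip}
The algorithm has Lipschitz constant $O(\epsilon^{-1}\log n+\log^2 n)$ under shared randomness.
\end{lemma}
\begin{proof}
If the optimum for one of $w,w'$ is $0$, both outputs have weight $O(\|w-w'\|_1)$, and we are done.
Otherwise, move from each of $w,w'$ to their coordinatewise maximum, increasing one coordinate at a time in small steps.
The optimum stays in a compact subset of $(0,\infty)$.
So it suffices to show that increasing one weight $w(f)$ by $\delta$ changes the output by $O(\epsilon^{-1}\log n+\log^2 n)\delta$ in expectation, up to terms of order $\delta^2$.
If both outputs contain $f$, this edge contributes $\delta$.
It remains to bound the weight of their symmetric difference.

The value $D$ changes with probability at most $2\delta/\OPT$, which contributes $O(\delta)$.
Suppose it does not change.
Then $\hat w(f)$ increases by at most $\delta$.
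Apply Theorem~\ref{thm:chain}(c) to the parts of $f$ one at a time.
The second chain arises from the first by window replacements of total length $A$, where
\[
 \E A=O(\epsilon^{-1}\log n+\log^2 n)\,\delta
\]
up to terms of order $\delta^2$.

Suppose $\epsilon\ge n^{-3}$.
Every cycle of $H$ has length at least $10Lr_h$.
So the geodesic of a link is unique, and it is unchanged for small $\delta$.
The edges of the walk form a tree: a first cycle would lie in a closed subwalk longer than $r_h$, contrary to Theorem~\ref{thm:chain}(a).
The output therefore consists of the edges traversed an odd number of times.
Hence the two outputs differ in edges of total length $O(A)$.

Suppose $\epsilon<n^{-3}$.
By Lemma~\ref{lem:ratio}, passing from the walk to the output removes only $O(\epsilon D)$ of length.
First keep the rounded weights fixed.
If the chains differ, then $A\ge r_h=\Omega(\epsilon D)$, so the outputs again differ by $O(A)$.
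The rounded weight of $f$ changes with probability at most $\delta/\eta$.
This affects the paths of only $O(n)$ links, and so changes the output by $O(nr_h+\epsilon D)=O(D/n^2)$.
Its expected contribution is $O(\delta/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are polynomially many operations, and each enumerates tuples of a bounded number of points of $X$.
So the running time is polynomial.
Lemmas~\ref{lem:ratio} and~\ref{lem:lip} give the two guarantees.
\end{proof}

\end{document}
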